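# Strong Asymptotic Limits and Detector Probabilities of Ghost Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A ghost above the two-particle threshold has complex conjugate poles on the physical sheet. Weak asymptotic limits suggest that it is masked by a composite partner and cannot be isolated, but whether masking hides negative probabilities has remained open. We settle both points in the large-$N$ limit of the scalar model. First, we construct strong asymptotic limits at any coupling and classify those accessible in time windows of bounded duration. The late-time fields all commute and create only null states, so there is no outgoing ghost particle in any basis. Second, their statistics is the Glauber–Sudarshan distribution of the prepared modes. Late-time probabilities are therefore non-negative if and only if those modes are in a mixture of coherent states. Two qubits coupled to the composite matter operator give an explicit negative probability. Third, for a narrow ghost of width $\Gamma$, every vacuum measurement of one smeared composite field is consistent up to a sharp duration $4v/\Gamma$, where $v$ is the velocity of the decay products. Beyond that duration, some are not.

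## 1 Introduction

A field with a wrong-sign kinetic term softens ultraviolet divergences, as in Lee–Wick theories [1] and quadratic gravity [2]. If it can turn into lighter particles, its propagator acquires two complex conjugate poles on the first Riemann sheet [3,4]. Kubo and Kugo showed that these poles stay in the spectrum of the operator formalism [5]. Using a complex delta distribution, they also argued that ghost production violates physical unitarity [6].

Buoninfante [7] proposed that the ghost is nevertheless *masked*. In a weak asymptotic limit it remains quadratically coupled to the composite field that sources it. The two one-particle states overlap strongly after a time $2/\Gamma$, and no free ghost is left. The picture was developed in [8] and extended to four-derivative theories in [9]. Ref. [7] suggests that masking makes negative probabilities unobservable, while [9] explicitly leaves this undecided. The existence of strong limits is also listed as open in [7].

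Several related facts are known. Complex singularities make a Wightman function non-tempered and non-positive [10]. They exclude a conserved positive norm and cause the coefficients of states to run away [11]. Emission of a real-mass ghost increases the overlap of the two branches of an interferometer [12]. To our knowledge, earlier work has not classified the late-time observables, found the states for which their statistics is positive, or computed how long a measurement stays consistent. We do these three things. The absence of a free asymptotic ghost is confirmed in a stronger form, whereas the suggested protection from negative probabilities fails.

The plan is the following.

- **Sec. 2:** We set up the large-$N$ model and its operator solution.
- **Sec. 3:** We construct and classify the strong asymptotic limits.
- **Secs. 4, 5:** We compute detector probabilities and the critical measurement time.
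- **Sec. 6:** We collect the answers and state their limitations.

We set $\hbar=1$, take the speed of light to be one, and use the signature $(-,+,+,+)$. The letter $C$ denotes positive constants that may change from line to line.

## 2 Field-theory model

We use the $O(N)$ version [5] of the model of [7],

$$
\mathcal L=-\frac12\sum_{i=1}^N\left(\partial_\mu\chi_i\partial^\mu\chi_i+\mu^2\chi_i^2\right)+\frac12\left(\partial_\mu\phi\,\partial^\mu\phi+m^2\phi^2\right)-\frac{g}{2\sqrt N}\,\phi\sum_{i=1}^N\chi_i^2 ,\tag{2.1}
$$

with $m>2\mu>0$. Mass and tadpole counterterms are understood. Connected $n$-point functions of $\phi$ scale as $N^{1-n/2}$. We take $N\to\infty$ first, so that $\phi$ is Gaussian and the resummed one-loop propagator of [7] is exact.

### 2.1 Dressed ghost propagator

Let $\lambda=g^2/32\pi^2$, $v_\sigma=\sqrt{1-4\mu^2/\sigma}$, $v=v_{m^2}$ and $M^2=m^2+im\Gamma$. The propagator at $z=-p^2$ is $-i/D(z)$, where

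$$
D(z)=z-m^2-\lambda\left[B(z)-\mathrm{Re}\,B(M^2)\right],\qquad B(z)=\int_{4\mu^2}^\infty d\sigma\,v_\sigma\left(\frac1{\sigma-z}-\frac1\sigma\right).\tag{2.2}
$$

We trade $g$ for $\Gamma>0$ through the pole condition $D(M^2)=0$, which reads $\lambda^{-1}=\int d\sigma\,v_\sigma/|\sigma-M^2|^2$. Taking two divided differences of (2.2) gives

$$
D(z)=(z-M^2)(z-M^{*2})\,\lambda\int_{4\mu^2}^\infty\frac{v_\sigma\,d\sigma}{(z-\sigma)\,|\sigma-M^2|^2}.\tag{2.3}
$$

The integral has no zeros in the cut plane or on its edges, so there are exactly two poles, both simple. Define the residue, the spectral density and the detuning by

$$
Z=\frac1{D'(M^2)},\qquad \rho(\sigma)=\frac{\lambda v_\sigma}{|D(\sigma+i0)|^2},\qquad r(s)=\frac{s-m^2}{m\Gamma}.\tag{2.4}
$$

On the cut, $B=2+v_\sigma\log\frac{1-v_\sigma}{1+v_\sigma}+i\pi v_\sigma$ grows only logarithmically. Hence $|D|^2/(1+r^2)$ is bounded above and away from zero, and

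$$
C^{-1}v_\sigma\le m\Gamma\,(1+r^2)\,\rho\le C\,v_\sigma .\tag{2.5}
$$

Now let $\Gamma\to0$ at fixed $m$ and $\mu$. The pole condition gives $\lambda/m\Gamma\to1/\pi v$. On the upper edge of the cut, $r-D/m\Gamma$ is bounded by $C(1+m\Gamma|r|)$ and tends to $i$ uniformly for bounded $r$. Therefore the constant in (2.5) can be chosen independent of small $\Gamma$. Since $B'(M^2)$ also stays bounded, we have

$$
m\Gamma\rho\to\frac1{\pi(1+r^2)}\quad\text{uniformly for bounded }r,\qquad Z\to1 .\tag{2.6}
$$

### 2.2 Spectral representation and operator solution

Write $E=\sqrt{\vec p^{\,2}+s}$ with $\mathrm{Re}\,E>0$, and let $\Omega$ be its value at $s=M^2$. The operator formalism gives [5,7]

$$
\begin{aligned}
\langle0|\phi(x)\phi(0)|0\rangle&=\int\frac{d^3p}{(2\pi)^3}\;\mathcal I\!\left[\frac{e^{-iEx^0+i\vec p\cdot\vec x}}{2E}\right],\\
\mathcal I[F]&\equiv\int_{4\mu^2}^\infty d\sigma\,\rho(\sigma)F(\sigma)-ZF(M^2)-Z^*F(M^{*2}).
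\end{aligned}\tag{2.7}
$$

A Gaussian field is determined by its two-point function. We can thus realize $\phi$ at all times as

$$
\phi=Z^{1/2}\psi+Z^{*1/2}\psi^\dagger+\phi^{\rm cont}.\tag{2.8}
$$

Here $\phi^{\rm cont}$ is a positive-norm generalized free field with density $\rho$. The field $\psi$ is the complex-mass field of [13], whose oscillators annihilate the vacuum and obey

$$
[\alpha_{\vec p},\beta^\dagger_{\vec k}]=[\beta_{\vec p},\alpha^\dagger_{\vec k}]=-\delta^{(3)}(\vec p-\vec k),
$$

with all other commutators zero.

The composite partner of [7] is $\tilde\phi=-(\Box-m^2)\phi/m\Gamma$. By the field equation it is proportional to $\sum_i\chi_i^2$, up to the mass counterterm, which mixes this operator with $\phi$. To cover every renormalization of the matter operator, we work with

$$
\mathcal O=\tilde\phi+c\,\phi,\qquad c\in\mathbb R .\tag{2.9}
$$

The component of $\mathcal O$ with squared mass $s$ is $c-r(s)$ times that of $\phi$. With $\mathcal N=(c-i)Z^{1/2}\neq0$, its spatial Fourier modes are

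$$
\mathcal O_{\vec p}(t)=\frac{\mathcal N}{\sqrt{2\Omega}}\left(\alpha_{\vec p}\,e^{-i\Omega t}+\beta^\dagger_{-\vec p}\,e^{i\Omega t}\right)+\frac{\mathcal N^*}{\sqrt{2\Omega^*}}\left(\alpha^\dagger_{-\vec p}\,e^{i\Omega^*t}+\beta_{\vec p}\,e^{-i\Omega^*t}\right)+\mathcal O^{\rm cont}_{\vec p}(t).\tag{2.10}
$$

Convergence will refer to the auxiliary positive Fock norm in which $\alpha^\dagger_{\vec p}|0\rangle$ and $\beta^\dagger_{\vec p}|0\rangle$ are orthonormal. This norm never enters a probability. Operators act on the span $\mathcal D$ of vectors obtained from the vacuum by polynomials and exponentials of smeared creation operators. For a field $X$ linear in the oscillators, norm convergence of $X|0\rangle$ and $X^\dagger|0\rangle$ implies strong convergence of $X$ and $e^{iX}$ on $\mathcal D$.

### 2.3 Smeared fields

Test functions are smooth, compactly supported in time and rapidly decreasing in space. We write $\mathcal O(f)=\int d^4x\,f\mathcal O$ and $\hat f(E,\vec p)=\int d^4x\,f\,e^{iEx^0-i\vec p\cdot\vec x}$. We denote by $PW_\ell$ the space of Fourier transforms of functions in $L^2[-\ell,\ell]$. By the Paley–Wiener theorem, these are the square-integrable entire functions of exponential type at most $\ell$.

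Let $f$ be real and supported in $|x^0|\le T/2$. Split $\hat f=A_0+EA_1$, with $A_0$ and $A_1$ even in $E$. At fixed $\vec p$ they are even entire functions of

$$
k=\sqrt{s-4\mu^2}=\sqrt{E^2-\vec p^{\,2}-4\mu^2}.
$$

Since $(k-E)(k+E)$ is constant, $k=\pm E+O(1)$. The properties "type at most $T/2$" and "rapid decrease on the real axis" therefore hold in $k$ exactly when they hold in $E$.

Put $A^\#(k)=\overline{A(\bar k)}$. Reality of $f$ gives $\hat f(-E,-\vec p)=A_0^\#+EA_1^\#$. Averaging over $\vec p\to-\vec p$ removes the cross terms from the vacuum variance, which becomes

$$
V(f)\equiv\langle0|\mathcal O(f)^2|0\rangle=\int\frac{d^3p}{(2\pi)^3}\;\mathcal I\!\left[\frac{(r-c)^2}{2E}\left(A_0A_0^\#+E^2A_1A_1^\#\right)\right].\tag{2.11}
$$

**Three questions.**

1. Which fields exist as strong limits at asymptotic times?
2. For which states do late-time detectors give non-negative probabilities?
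3. How long can a measurement of the composite field last before positivity fails?

## 3 Asymptotic fields

For $u\in L^2(\mathbb R^3)$ let $\alpha(u)=\int d^3p\,\bar u\,\alpha_{\vec p}$ and $X(u)=\alpha(u)+\alpha(u)^\dagger$. The following holds at every coupling.

**Result 1.**

*(a) For $u\in C_c^\infty$ there are real test functions $f_t$, supported in a window of fixed duration around $x^0=t$, such that $X_t(u)\equiv\mathcal O(f_t)\to X(u)$ strongly and exponentially fast as $t\to+\infty$.*

*(b) Conversely, let $h_t$ be real and supported in $|x^0-t|\le T/2$, with $T$ fixed. If $\phi(h_t)$ converges strongly as $t\to+\infty$, its limit is $X(u)$ for some $u\in L^2$.*

*For $t\to-\infty$ the same statements hold with $\beta$ in place of $\alpha$.*

Part (b) includes $\mathcal O$ and all its derivatives, because they are differential operators applied to $\phi$.

### 3.1 Strong limits

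Take a real bump $\theta(t)$ so narrow that $\hat\theta(-\Omega)=\int dt\,\theta(t)e^{-i\Omega t}$ does not vanish on the support of $u$. Define

$$
\alpha_t(u)=\int d^3p\;\bar u(\vec p)\,\frac{\sqrt{2\Omega}\;e^{i\Omega t}}{2\,\mathcal N\,\hat\theta(-\Omega)\,\mathrm{Re}\,\Omega}\int dt'\,\theta(t'-t)\,(i\partial_{t'}+\Omega^*)\,\mathcal O_{\vec p}(t').\tag{3.1}
$$

Insert (2.10). The operator $i\partial_{t'}+\Omega^*$ annihilates the $\alpha^\dagger$ term, and the $\alpha$ term gives exactly $\alpha(u)$. The $\beta$ and $\beta^\dagger$ terms carry factors of modulus $e^{-2t\,\mathrm{Im}\,\Omega}$. The continuum term carries $e^{-t\,\mathrm{Im}\,\Omega}$, and its smeared norm is finite by (2.5).

Let $\gamma_u>0$ be the minimum of $\mathrm{Im}\,\Omega$ on the support of $u$. Then, for $t\ge0$ and $\Psi\in\mathcal D$,

$$
\|(\alpha_t(u)-\alpha(u))\Psi\|+\|(\alpha_t(u)-\alpha(u))^\dagger\Psi\|\le C_{u,\Psi}\,e^{-\gamma_ut}.\tag{3.2}
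$$

Setting $X_t(u)=\alpha_t(u)+\alpha_t(u)^\dagger$ proves (a). Exchanging $\Omega\leftrightarrow\Omega^*$ and $\mathcal N\leftrightarrow\mathcal N^*$ gives the past limit.

### 3.2 No other late-time field

Write $h_t(x^0,\vec x)=h(x^0-t,\vec x)$, where $h$ may still depend on $t$. Split $\hat h$ as in Sec. 2.3 and set

$$
n(\vec p)=\int d\sigma\,\frac{\rho}{2E}\left(|A_0|^2+E^2|A_1|^2\right).
$$

The squared norm of the continuum part of $\phi(h_t)|0\rangle$ is $\int d^3p\,n/(2\pi)^3$. By assumption it stays bounded.

For $\vec p$ in a compact set, (2.5) gives $\rho\,d\sigma/E\ge C^{-1}k^2(k^2+\mu^2)^{-3}dk$. With $\mathrm{sinc}\,z=\sin z/z$, it follows that

$$
\int_{\mathbb R}dk\,\left|k\,\mathrm{sinc}^3(k/\mu)\,A_j(k)\right|^2\le C\,n(\vec p),\qquad j=0,1 .
$$

The function inside the modulus belongs to $PW_{T/2+3/\mu}$, so its $L^2$ norm bounds its values on compact sets. Divide by $k\,\mathrm{sinc}^3(k/\mu)$ on a large circle that avoids the zeros of this factor. The maximum principle and Cauchy's formula then give

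$$
|\hat h(E,\vec p)|^2+|\partial_E\hat h(E,\vec p)|^2\le C\,n(\vec p)\tag{3.3}
$$

for $E$ in any fixed compact subset of $\mathbb C$. The constant does not depend on $h$.

The coefficient of $\beta^\dagger_{\vec p}$ in $\phi(h_t)$ is proportional to $e^{i\Omega t}\hat h(\Omega,\vec p)$. By (3.3) it tends to zero in $L^2$ on compact sets of momenta.

The continuum wave function is $e^{iEt}\hat h(E,\vec p)$. Integrate it against a smooth function of $(E,\vec p)$ with compact support above threshold. One integration by parts in $E$, together with (3.3), shows that the result is $O(1/t)$. Such functions are dense, so the continuum part tends weakly to zero.

The limit of $\phi(h_t)|0\rangle$ therefore has only an $\alpha^\dagger$ component. Hermiticity then gives (b). The argument for $t\to-\infty$ is the same.

### 3.3 Remarks on asymptotic states

Since $[\alpha,\alpha^\dagger]=0$, **all these late-time fields commute**. The excited states that they create from the vacuum have zero inner product with each other and with themselves. No choice of basis can produce a negative-norm outgoing particle from them. The ghost number $-\int d^3p\,(\beta^\dagger\alpha+\alpha^\dagger\beta)$ does not commute with $\alpha$, so it is not a function of the late-time fields either.

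This strengthens the conclusion of [7], which rests on the overlap of two particular states. It also explains the doubling found there: one half of the canonical pair appears in the far future and the other half in the far past.

## 4 Quantum dynamical effects on detectors

### 4.1 Detector model

We use the exactly solvable gapless detector (see e.g. [14]). It is an ordinary positive-norm system with degenerate levels $|j\rangle$ and interaction Hamiltonian

$$
H_I(x^0)=-\sum_j|j\rangle\langle j|\int d^3x\,f_j\,\mathcal O,\qquad f_j\ \text{real}.
$$

Commutators of $\mathcal O$ are c-numbers. Level $j$ therefore evolves with $e^{i\mathcal O(f_j)}$ times a state-independent phase, which we absorb into the readout basis. Preparing one superposition of levels and detecting another has probability

$$
P=\langle\Psi|K^\dagger K|\Psi\rangle,\qquad K=\sum_j\kappa_j\,e^{i\mathcal O(f_j)} .\tag{4.1}
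$$

Any coefficients $\kappa_j$ can be obtained, up to a common factor. As in [7], the inner product is the original one of the theory.

For a qubit with $f_{1,2}=\pm f$, the outcomes "no flip" and "flip" correspond to $K_+=\cos\mathcal O(f)$ and $K_-=i\sin\mathcal O(f)$. In the vacuum,

$$
P_-=\tfrac12\left(1-e^{-2V(f)}\right).\tag{4.2}
$$

By a *late-time detector* we mean one whose couplings converge as in Result 1.

### 4.2 Late-time statistics

Let $d_1^\dagger,d_2^\dagger,\dots$ create finitely many orthonormal one-particle states of positive norm, so that $[d_j,d_l^\dagger]=\delta_{jl}$. For example, if $V(f)>0$, then $\mathcal O(f)=\sqrt{V(f)}\,(d+d^\dagger)$ defines one such mode. The Fock space of these modes is an ordinary Hilbert space.

The vectors $\zeta_j(u)=[\alpha(u),d_j^\dagger]$ fill a complex linear subspace as $u$ varies. After a unitary change of modes we may assume that $\zeta_1,\dots,\zeta_n$ are arbitrary and the rest vanish. We call $d_1,\dots,d_n$ the *resonant* modes.

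**Result 2.** *Let $\Psi\in\mathcal D$ be a normalized state of the modes $d_j$. Then*

$$
\lim_{t\to\infty}\langle\Psi|e^{iX_t(u)}|\Psi\rangle=\langle\Psi|e^{i\sum_j\bar\zeta_jd_j^\dagger}\,e^{i\sum_j\zeta_jd_j}|\Psi\rangle\equiv\Phi(\zeta).\tag{4.3}
$$

*All late-time detectors have non-negative limiting probabilities if and only if the reduced state of the resonant modes is a mixture of coherent states.*

To derive (4.3), note that $e^{iX(u)}=e^{i\alpha(u)^\dagger}e^{i\alpha(u)}$, because the exponents commute. The operator $\alpha(u)-\sum_j\zeta_jd_j$ commutes with every $d_l^\dagger$ and annihilates the vacuum. It therefore annihilates every state of these modes. We may thus replace $\alpha(u)$ by $\sum_j\zeta_jd_j$ on the ket, and make the adjoint replacement on the bra.

By Result 1, the limiting probability (4.1) of a late-time detector is

$$
P=\sum_{j,l}\bar\kappa_j\kappa_l\,\Phi\big(\zeta(u_l)-\zeta(u_j)\big).\tag{4.4}
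$$

The $\kappa_j$ and the $\zeta(u_j)\in\mathbb C^n$ are arbitrary. By Bochner's theorem, (4.4) is always non-negative exactly when $\Phi$ is the Fourier transform of a probability measure. But $\Phi$ is the normally ordered characteristic function, which is the Fourier transform of the Glauber–Sudarshan distribution [15]. That distribution is a probability measure exactly for mixtures of coherent states. This proves Result 2.

**Remark.** Among pure states of the resonant modes, only coherent states pass this test [16]. For the positive-norm composite state $d^\dagger|0\rangle\propto\tilde\phi(f)|0\rangle$ we have $\Phi=1-|\zeta|^2$. A late qubit then has $P_+=1-2|\zeta|^2$, which is negative for $|\zeta|^2>1/2$.

Quantum optics knows this kind of map as the *immaculate amplifier*, which rescales the Glauber–Sudarshan distribution without adding noise. It is known to be unphysical [17]. Equation (4.3) shows that the ghost resonance realizes its infinite-gain limit.

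### 4.3 A negative probability

We now give a complete protocol that starts from the vacuum. Qubit A couples to $X_A=\mathcal O(f)$, where

$$
V_A\equiv V(f)>0,\qquad \hat f(\Omega,\vec p)\not\equiv0 .
$$

Any sufficiently short unit-area pulse with a fixed nonzero spatial profile satisfies both conditions. Indeed, as its duration shrinks, $\hat f$ tends to the Fourier transform of the profile. The pole terms of (2.11) then stay bounded, while the continuum term diverges to $+\infty$ by (2.5).

Later, qubit B couples to $X_B=X_t(u)$. Put $V_B=\langle X_B^2\rangle$ and $\langle X_AX_B\rangle=R+iI$, with expectations taken in the vacuum. For outcomes $a,b=\pm1$ we have

$$
K_a=\tfrac12\left(e^{iX_A}+a\,e^{-iX_A}\right),\qquad K_b^\dagger K_b=\tfrac12\left(1+b\cos2X_B\right).
$$

Wick's theorem gives

$$
\langle e^{iY_1}e^{iY_2}e^{iY_3}\rangle=\exp\Big(-\tfrac12\sum_j\langle Y_j^2\rangle-\sum_{j<l}\langle Y_jY_l\rangle\Big).
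$$

Applying it to $\langle K_a^\dagger K_b^\dagger K_bK_a\rangle$ yields the exact joint distribution

$$
P(a,b)=\tfrac14\left[1+a\,e^{-2V_A}+b\,e^{-2V_B}\left(\cos4I+a\,e^{-2V_A}\cosh4R\right)\right].\tag{4.5}
$$

As $t\to\infty$, (3.2) gives $V_B\to0$ and $R+iI\to\sqrt{V_A}\,\bar\zeta(u)$. Since $\hat f(\Omega,\vec p)\not\equiv0$, we can choose $u$ with $\zeta(u)$ real and nonzero. Then

$$
\boxed{\;\lim_{t\to\infty}P(\text{A does not flip, B flips})=-\tfrac12\,e^{-2V_A}\sinh^2\!\big(2\sqrt{V_A}\,\zeta\big)<0\;}\tag{4.6}
$$

This holds for every $\Gamma>0$, every $c$ and arbitrarily weak detector couplings. The convergence is exponential, so the sign is already negative at finite $t$. At such a $t$, by continuity, the test functions can also be cut off to compact support in space.

The same fact, $V_B\to0$, underlies both masking and (4.6). The late-time field has no vacuum noise, yet it stays correlated with the earlier detector.

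## 5 Physical meaning of the width

Let $T_*$ be the supremum of durations $T$ such that $V(f)\ge0$ for every real $f$ supported in a time slab of duration $T$. Below $T_*$, each $\mathcal O(f)$ has a proper Gaussian distribution in the vacuum. Above $T_*$, the probability (4.2) takes any prescribed negative value for a suitable $f$.

**Result 3.** *At fixed $m$, $\mu$ and $c$,*

$$
\lim_{\Gamma\to0}\Gamma\,T_*=\frac{4v}{1+c^2},\qquad v=\sqrt{1-\frac{4\mu^2}{m^2}} .\tag{5.1}
$$

### 5.1 Narrow-width form

In (2.11), each product $AA^\#$ is the sum of the squares of $(A+A^\#)/2$ and $(A-A^\#)/2i$. With $\omega=\sqrt{\vec p^{\,2}+m^2}$, the variance is therefore a positive superposition of the forms

$$
Q_\pm[A]=\mathcal I\left[(r-c)^2\,(E/\omega)^{\pm1}A^2\right].\tag{5.2}
$$

Here $A(k)$ is even, entire of type at most $T/2$, and real and rapidly decreasing on the real axis.

Rescale $k=k_0+\delta y$, with $k_0=mv$ and $\delta=\Gamma/2v$. Then

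$$
r=y\left(1+\frac{\delta y}{2k_0}\right),\qquad d\sigma=m\Gamma\,\frac{k}{k_0}\,dy .
$$

The function $a(y)=A(k)$ has type at most $\ell=\delta T/2$. The pole $M^2$ sits at a point $y_*$ that tends to $i$. Claim (5.1) is equivalent to saying that the critical value of $\ell$ tends to $1/(1+c^2)$.

By (2.6), the candidate limit of (5.2) is the form on $PW_\ell$ given by

$$
q[b]=\frac1\pi\int_{\mathbb R}\frac{|H(y)|^2}{1+y^2}\,dy-2\,\mathrm{Re}\left[H(i)\overline{H(-i)}\right],\qquad H=(y-c)\,b .\tag{5.3}
$$

We can evaluate it exactly. Put $h_0=e^\ell H(i)$. The function

$$
G(y)=\frac{h_0e^{i\ell y}-H(y)}{1+iy}
$$

is entire, square-integrable and of type at most $\ell$. Hence $G(y)=\int_{-\ell}^{\ell}d\tau\,F(\tau)e^{iy\tau}$ for some $F\in L^2[-\ell,\ell]$.

It follows that $H/(1+iy)$ is the Fourier transform of $h_0e^{\tau-\ell}\,\mathbf 1_{\tau<\ell}-F$. By Plancherel's theorem, the first term of (5.3) equals

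$$
|h_0|^2-4\,\mathrm{Re}\left[\bar h_0e^{-\ell}G(-i)\right]+2\|F\|^2 .
$$

Since $H(-i)=h_0e^\ell-2G(-i)$, the second term equals

$$
-2|h_0|^2+4\,\mathrm{Re}\left[\bar h_0e^{-\ell}G(-i)\right].
$$

Finally, $H(c)=0$ means $h_0=(1+ic)\,e^{-i\ell c}\,G(c)$. Therefore

$$
q[b]=2\|F\|^2-(1+c^2)\left|\int_{-\ell}^{\ell}d\tau\,F(\tau)\,e^{ic\tau}\right|^2 .\tag{5.4}
$$

These formulas can be inverted, so $b\mapsto F$ is a bijection onto $L^2[-\ell,\ell]$. By Cauchy–Schwarz, the minimum of $q/\|F\|^2$ is $2-2\ell(1+c^2)$, attained at $F=e^{-ic\tau}$. Thus $q$ is strictly positive for $\ell<1/(1+c^2)$ and takes negative values for $\ell>1/(1+c^2)$.

### 5.2 Short measurements

Fix $\ell<1/(1+c^2)$. Suppose that $Q_\pm[A_n]<0$ along a sequence $\Gamma_n\to0$, for some momenta $\vec p_n$ and functions $a_n$ of type at most $\ell$. The pole terms cannot vanish, so we may normalize $|a_n(y_*)|=1$. Since $Z\to1$ and $\Omega/\omega\to1$ uniformly in $\vec p$, the pole terms are bounded. The continuum term is then bounded as well.

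On the cut, $(E/\omega)^2$ lies between $1$ and $\sigma/m^2$. Hence $(E/\omega)^{\pm1}\ge4\mu^2/(m\sqrt\sigma)$ for all $\vec p$. Using (2.5) and evenness in $k$, we find

$$
\int_{\mathbb R}dy\;\frac{k^2}{k^2+4\mu^2}\,\frac{(r-c)^2}{1+r^2}\,a_n^2\le C .\tag{5.5}
$$

Define

$$
b_n(y)=\frac k{k_0}\,\mathrm{sinc}\!\left(\frac{k-k_0}\mu\right)a_n(y).
$$

This function lies in $PW_{\ell_n}$, where $\ell_n=\ell+\delta_n/\mu\to\ell$. On the real axis, the square of the prefactor is at most $Ck^2/(k^2+4\mu^2)$. So (5.5) gives

$$
\int_{\mathbb R}dy\,\frac{(r-c)^2}{1+r^2}\,b_n^2\le C .
$$

For fixed $\varepsilon>0$ and large $n$, the set of real $y$ with $|r-c|<\varepsilon$ consists of two intervals of total length at most $5\varepsilon$. Every function in $PW_{\ell_n}$ satisfies $|b_n(y)|^2\le(\ell_n/\pi)\|b_n\|^2$ on the real axis. For small $\varepsilon$, this set therefore carries at most half of $\|b_n\|^2$. Outside it, the weight $(r-c)^2/(1+r^2)$ is bounded away from zero. We conclude that $\|b_n\|\le C$.

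A subsequence converges weakly in $L^2$, and thus locally uniformly in $\mathbb C$, to some $b\in PW_\ell$. The prefactor in $b_n$ tends to one locally uniformly, so $a_n\to b$ as well. In particular $|b(i)|=1$.

The pole terms converge to the second term of (5.3). At fixed $y$, $E/\omega\to1$ uniformly in $\vec p$, so (2.6) and Fatou's lemma apply to the continuum term. They give $q[b]\le0$, which contradicts the strict positivity of $q$. Hence $\liminf\Gamma T_*\ge4v/(1+c^2)$.

### 5.3 Long measurements

Fix $\ell>1/(1+c^2)$ and choose $b\in PW_\ell$ with $q[b]<0$. The form $q$ is continuous, so we may take $b$ to be the transform of a function in $C_c^\infty(-\ell,\ell)$. If $b=b_1+ib_2$ with $b_1,b_2$ real on the real axis, then $q[b]=q[b_1]+q[b_2]$. We may therefore also take $b$ real there. Set

$$
A(k)=b\!\left(\frac{k-k_0}\delta\right)+b\!\left(\frac{-k-k_0}\delta\right),\qquad\hat f(E,\vec p)=A(k)\,\varphi(\vec p),\tag{5.6}
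$$

where $\varphi\in C_c^\infty$ is real, even and nonzero. By Sec. 2.3 and the Paley–Wiener theorem, $f$ is a real test function supported in $|x^0|\le\ell/\delta$.

As $\Gamma\to0$, we have $a\to b$ locally uniformly. On $k>0$, $|a(y)|\le C(1+|y|)^{-2}$ uniformly in $\Gamma$. By (2.5), the weight multiplying $a^2\,dy$ in $Q_-$ is at most $C(1+|y|)$. Dominated convergence then gives

$$
V(f)=\int\frac{d^3p}{(2\pi)^3}\frac{\varphi^2}{2\omega}\,Q_-[A]\;\longrightarrow\;q[b]\int\frac{d^3p}{(2\pi)^3}\frac{\varphi^2}{2\omega}<0 .
$$

Hence $\limsup\Gamma T_*\le4v/(1+c^2)$, which completes the proof of Result 3.

### 5.4 Remarks on the timescale

The partner field of [7], which has $c=0$, is the choice that stays consistent longest. For it,

$$
T_*\simeq\frac{4v}\Gamma\simeq\frac{128\pi m}{g^2}.
$$

This is $2v$ times the masking time $2/\Gamma$. Unlike the masking time, it is not dilated for moving wave packets: Sec. 5.2 is uniform in $\vec p$, and Sec. 5.3 works for any momentum profile $\varphi$.

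Result 3 concerns the measurement of one Hermitian observable. This restriction is necessary, as the next statement shows.

**Result 4.** *At every coupling and in every nonempty open region $U$, some three-level detector has a negative vacuum probability.*

We adapt the Reeh–Schlieder argument [18]. Suppose a one-particle vector $\Psi$ is orthogonal to $\mathcal O(f)|0\rangle$ for all complex $f\in C_c^\infty(U)$. The distribution $\langle\Psi|\mathcal O(x)|0\rangle$ is a superposition of waves $e^{iEx^0-i\vec p\cdot\vec x}$ with $\mathrm{Re}\,E\ge|\vec p|$ and bounded $\mathrm{Im}\,E$. It is thus the boundary value of a function holomorphic in the forward tube. Since it vanishes on $U$, it vanishes everywhere by the edge-of-the-wedge theorem.

The future and past limits of Sec. 3.1 now show that $\Psi$ has no pole components. Its continuum component vanishes by uniqueness of the Fourier transform. So $\Psi=0$, and the vectors $\mathcal O(f)|0\rangle$ are dense in the one-particle space.

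In particular, one of them has negative norm, say for $f=f_1+if_2$ with $f_1,f_2$ real. In (4.1) take

$$
K\propto e^{i\varepsilon\mathcal O(f_1)}+i\,e^{i\varepsilon\mathcal O(f_2)}-(1+i)=i\varepsilon\,\mathcal O(f)+O(\varepsilon^2).
$$

Then $P<0$ for small $\varepsilon$. This localizes the global violation of positivity found in [10], although it gives no estimate of the size of the effect.

## 6 Conclusions and outlook

At $N=\infty$, the questions of Sec. 2 have the following answers.

1. Strong limits exist. Those accessible in windows of bounded duration form a commutative algebra, generated by $\alpha$ in the future and by $\beta$ in the past. There is no asymptotic ghost particle in any basis.
2. Late-time detectors sample the Glauber–Sudarshan distribution of the resonant modes. Masking protects exactly the mixtures of coherent states. An ordinary qubit prepares a state outside this class, and (4.6) is the resulting negative probability.
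3. For a narrow ghost, measurements of one smeared composite field are consistent up to the duration $4v/\Gamma$, and no renormalization of that field does better. For general detectors no region is small enough.

Some issues lie outside these results.

**Finite $N$.** We have taken $N\to\infty$ before $t\to\infty$, and we do not control the $1/N$ corrections, which contain multi-ghost cuts. Results 3 and 4 rest on the two-point function. They therefore also hold for $N=1$, at second order in the detector coupling, within the resummed one-loop approximation of [7].

**Scattering amplitudes and superselection.** Continuum modes commute with $\alpha(u)$, so they have $\zeta=0$. Our results thus agree with the unitarity of the real-energy Lee–Wick $S$-matrix at this order [1,4]. They show that a local coupling to the matter operator leads out of that sector. A future boundary condition or a superselection rule [19] must forbid or modify the protocol of Sec. 4.3, since the dynamics alone does not.

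**Four-derivative theories.** Result 1(a) and formulas (4.3)–(4.6) use only Gaussianity and a representation of the form (2.7). A massless pole adds a positive atom to $\rho$ and does not affect their derivation. They therefore extend to the Gaussian limit of the scalar four-derivative theories of [9]. Quadratic gravity requires gauge-invariant detectors and is not treated here.
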